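\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathabx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title{Isomorphisms of Toeplitz algebras on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isomorphism problem for the $C^*$-algebra generated by the Toeplitz operators with bounded symbols on a weighted Bergman space. For every B\'ekoll\'e--Bonami weight over a two-sided doubling weight, radial or not, this algebra is unitarily equivalent to the classical Toeplitz algebra, and the Berezin transform detects its compact elements. Among all radial weights, the classical algebra occurs exactly for the two-sided doubling ones. We identify its outer automorphism group with the group of orientation-preserving quasisymmetric homeomorphisms of the circle. In several variables, we show that a bounded symmetric domain is determined by its Toeplitz algebra.
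\end{abstract}

\maketitle

\section{Introduction and main results}

The Toeplitz algebra is the natural setting for the compactness theory of Toeplitz operators. Axler and Zheng \cite{AZ} proved that a finite sum of finite products of Toeplitz operators on the Bergman space is compact precisely when its Berezin transform tends to zero at the boundary. Su\'arez \cite{Su} extended this to the whole algebra. The criterion was proved again for the standard weights in \cite{MSW}. Using the localization method of \cite{IMW}, Duan, Hong, Wang and Wang \cite{DHWW} recently obtained it for radial two-sided doubling weights. On the other hand, Li and Wang \cite{LW} found a one-sided doubling weight for which it fails for a product of two Toeplitz operators.

These results suggest a structural question. When two weights lead to the same theorems, do they lead to the same algebra? More generally, what does the Toeplitz algebra, as an abstract $C^*$-algebra, remember about the weight and the domain? For the subalgebra generated by radial symbols, independence of the standard weight was shown in \cite{BHV}. We know of no earlier answer for the full algebra.

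A weight is a nonnegative integrable function on the unit disk $\D$. For a radial weight $\nu$ we put $\widehat\nu(r)=\int_r^1\nu(s)\,ds$ and always assume that $\widehat\nu(r)>0$ for $r<1$. We write $\nu\in\widehat\cD$ if $\widehat\nu(r)\le C\widehat\nu(\frac{1+r}2)$ for some $C$ and all $r$. We write $\nu\in\widecheck\cD$ if $\widehat\nu(r)\ge C\widehat\nu(1-\frac{1-r}K)$ for some $C,K>1$ and all $r$. The two-sided doubling class is $\cD=\widehat\cD\cap\widecheck\cD$.

Let $dA$ be the normalized area measure, and let $\omega(E)=\int_E\omega\,dA$. For an arc $I\subset\T$ of normalized length $|I|$, let $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$. A weight $\omega$ belongs to $B_\infty(\cD)$ if $\omega=w\nu$, where $\nu\in\cD$, $w>0$ and, for some $1<q<\infty$,
\begin{equation}\label{Bq}
\sup_I\frac{\omega(S(I))}{\nu(S(I))}\bigg(\frac1{\nu(S(I))}\int_{S(I)}w^{-\frac1{q-1}}\nu\,dA\bigg)^{q-1}<\infty .
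\end{equation}
This class of non-radial weights appears in \cite{DHWW,PR2}. It contains $\cD$ and all the classical B\'ekoll\'e--Bonami weights.

Let $A^2_\omega$ be the space of analytic functions in $L^2_\omega=L^2(\omega\,dA)$, with orthogonal projection $P_\omega$, reproducing kernels $K_z^\omega$ and normalized kernels $k_z^\omega$. The Toeplitz algebra $\cT_\omega$ is the $C^*$-algebra generated by the operators
$$
T_f^\omega g=P_\omega(fg),\quad g\in A^2_\omega,\quad f\in L^\infty .
$$
The Berezin transform of an operator $T$ is $\widetilde T(z)=\langle Tk_z^\omega,k_z^\omega\rangle$. We drop the index $\omega$ when $\omega=1$.

Our first result shows that all weights in $B_\infty(\cD)$ produce one and the same algebra.

\begin{theorem}\label{main1}
Let $\omega\in B_\infty(\cD)$. Then the following statements hold.
\begin{itemize}
\item[(i)] There is a unitary $U:A^2\to A^2_\omega$ such that $U\cT U^*=\cT_\omega$ and $UT_gU^*-T_g^\omega$ is compact for every $g\in C(\overline\D)$.
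\item[(ii)] An operator $T\in\cT_\omega$ is compact if and only if $\lim_{|z|\to1^-}\widetilde T(z)=0$.
\end{itemize}
\end{theorem}

Thus every $C^*$-algebraic theorem about $\cT$ holds for $\cT_\omega$. For radial weights, (ii) is contained in \cite[Theorem 1]{DHWW}. Non-radial weights also occur in \cite[Theorem 2]{DHWW} and \cite{SW}, but only in the norm: the projection there is induced by a radial weight. Here it is $P_\omega$ itself, for which the radial kernel estimates are false. For example, if $\omega=|1-z|^2$, then $K_0^\omega(z)=(1-z)^{-1}$ does not even belong to $L^4_\omega$. This is one reason why we work with $p=2$ throughout. We use no off-diagonal estimate for $K_z^\omega$. Instead, we compare $P_\omega$ with $P$ by a homotopy inside an algebra of localized operators.

Among radial weights, with no regularity assumed, Theorem \ref{main1}(i) has a converse.

\begin{theorem}\label{main2}
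Let $\omega$ be a radial weight. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $\cT_\omega$ and $\cT$ are isomorphic as $C^*$-algebras;
\item[(ii)] $\cT_\omega$ and $\cT$ are unitarily equivalent;
\item[(iii)] $\omega\in\cD$.
\end{itemize}
\end{theorem}

The two doubling conditions have different reasons. If $\omega\notin\widehat\cD$, then $\cT_\omega$ has a tracial state, whereas $\cT$ has none. If $\omega\in\widehat\cD\setminus\cD$, then Toeplitz operators move a localized vector in more independent directions than $\cT$ allows.

We next determine the symmetries of this algebra. A homeomorphism $h$ of $\T$ is quasisymmetric if $|h(I)|\le C|h(J)|$ for all adjacent arcs $I,J$ of equal length. Let $QS_+(\T)$ be the group of those which preserve orientation. We write $\Out$ for the group of $*$-automorphisms modulo the inner ones.

\begin{theorem}\label{main3}
Let $\omega\in B_\infty(\cD)$. For every $*$-automorphism $\Theta$ of $\cT_\omega$ there is a unique homeomorphism $h$ of $\T$ such that $\Theta(T^\omega_g)-T^\omega_{g_1}$ is compact whenever $g,g_1\in C(\overline\D)$ and $g_1\circ h=g$ on $\T$. The map $\Theta\mapsto h$ induces an isomorphism
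$$
\Out(\cT_\omega)\cong QS_+(\T).
$$
\end{theorem}

For the Hardy space, the question of which homeomorphisms come from automorphisms of the Toeplitz algebra was studied by Muhly and Xia \cite{MX}. Theorem \ref{main3} answers it completely for the Bergman space.

Finally, let $\cT(X)$ be the Toeplitz algebra of the unweighted Bergman space of a bounded domain $X\subset\mathbb C^n$.

\begin{theorem}\label{main4}
Let $X$ and $Y$ be bounded symmetric domains. Then $\cT(X)$ and $\cT(Y)$ are isomorphic if and only if $X$ and $Y$ are biholomorphic. If $X$ is irreducible of rank at least two, then $\Out(\cT(X))$ is isomorphic to a group of isometries of $X$ which contains the biholomorphic automorphisms as a subgroup of index at most two.
\end{theorem}

The proofs bring the rigidity theory of uniform Roe algebras \cite{BBFKVW,BF,BV,SpW} into this setting. In particular, Theorem \ref{main3} is modelled on the description of outer automorphisms by Braga and Vignati \cite{BV}. Those theorems do not apply as they stand, because $\cT$ is not a uniform Roe algebra. Indeed, $T_z$ commutes with $\cT$ modulo compact operators and has index $-1$. By \cite{JP}, $\cT$ therefore contains no maximal abelian $*$-subalgebra of the bounded operators on $A^2$. The same index is responsible for the orientation in Theorem \ref{main3}. Our description of the Toeplitz algebra by localized operators is in the spirit of Xia \cite{Xia} and Hagger \cite{Ha}, and the automorphisms are built from the operators of Nag and Sullivan \cite{NS}.

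In Section 2 we identify $\cT_\omega$ with a corner of the algebra of band-dominated operators and prove Theorem \ref{main1}. Section 3 contains the proofs of Theorems \ref{main3} and \ref{main4}, and Section 4 that of Theorem \ref{main2}.

The notation $a\lesssim b$ means that $a\le Cb$ with $C$ independent of the variables involved, and $a\asymp b$ means that $a\lesssim b\lesssim a$. Functions are identified with multiplication operators. Operators on a Bergman space are extended by zero to the ambient $L^2$ space. We put $(u\otimes v)f=\langle f,v\rangle u$.

\section{The operator class $\cB$}

\subsection{Band-dominated operators and the Toeplitz algebra}

Let $X$ be a bounded symmetric domain with Bergman distance $\beta$. Only $X=\D$ is needed outside Theorem \ref{main4}, and there we normalize $\beta(z,w)=\tanh^{-1}|\varphi_z(w)|$, where $\varphi_z(w)=\frac{z-w}{1-\bar zw}$. Let $\chi_{z,R}$ be the characteristic function of the open ball $D(z,R)$. A sequence is \emph{uniformly locally finite} if, for each $r$, the number of its terms in a ball of radius $r$ is bounded. Separated sequences have this property. Conversely, for each $r$, such a sequence splits into finitely many $r$-separated ones.

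Let $\mu,\mu'$ be $\sigma$-finite measures on $X$. A bounded operator $B:L^2(\mu)\to L^2(\mu')$ belongs to $\cB_\rho$ if $\chi_EB\chi_F=0$ whenever $\beta(E,F)>\rho$. The norm closure $\cB$ of $\bigcup_\rho\cB_\rho$ is the class of \emph{band-dominated} operators. It is stable under products and adjoints, and contains the compact operators. For $\mu=\mu'$ it is a unital $C^*$-algebra.

A bounded set $\mathcal S$ of operators is \emph{uniformly band-dominated} if $\sup_{S\in\mathcal S}\dist(S,\cB_\rho)\to0$ as $\rho\to\infty$. This property is stable under products. Each set $\{S:\dist(S,\cB_\rho)\le\eps\}$ is convex and closed in the weak operator topology.

Suppose that $\phi_j\ge0$ is supported in $D(z_j,R)$ and that $\sum_j\phi_j^2=1$. Then $Vf=(\phi_jf)_j$ is an isometry, and $\sum_j\phi_jA_j\phi_j=V^*(\bigoplus_jA_j)V$ for every bounded sequence of operators $A_j$. Hence
\begin{equation}\label{sum}
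\Big\|\sum_j\phi_jA_j\phi_j\Big\|\le\sup_j\|\chi_{z_j,R}A_j\chi_{z_j,R}\|.
\end{equation}

The following lemma is a standard consequence of finite asymptotic dimension.

\begin{lemma}\label{local}
{\rm(i)} Let $\mathcal S$ be uniformly band-dominated on $L^2(\mu)$, and let $\eps>0$. There are $R$, a uniformly locally finite sequence $(z_j)$ and functions $\phi_j$ as above such that $\|S-\sum_j\phi_jS\phi_j\|\le\eps$ for all $S\in\mathcal S$. In particular,
\begin{equation}\label{norm}
\|S\|\le\sup_z\|\chi_{z,R}S\chi_{z,R}\|+\eps,\quad S\in\mathcal S .
\end{equation}

{\rm(ii)} If $X=\D$, $B\in\cB$ and $g\in C(\overline\D)$, then $\|(gB-Bg)\chi_{\{|z|>r\}}\|\to0$ as $r\to1^-$.
\end{lemma}

\begin{proof}
Partition $X$ into Borel sets $Q_i$ of diameter at most $1$, with points $x_i\in Q_i$ forming a uniformly locally finite sequence. Let $B\in\cB_\rho$, let $\phi:X\to\ell^2$ be a bounded Borel map, and put $Vf=f\phi$. The block $\chi_{Q_i}(VB-(B\otimes I)V)\chi_{Q_l}$ vanishes unless $\beta(Q_i,Q_l)\le\rho$. It does not change when a constant is subtracted from $\phi$, so its norm is at most
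$$
2\|B\|\sup\{\|\phi(z)-\phi(x_l)\|:\beta(z,x_l)\le\rho+2\}.
$$
Each row and column has at most $C_\rho$ nonzero blocks. Thus any part of this block matrix has norm at most $C_\rho$ times the supremum of the norms of its blocks. Taking $\phi=g$ gives (ii).

Since $X$ has finite asymptotic dimension \cite{CG}, there is $N_0$ with the following property. For each $r>0$, there is a cover of $X$ by nonempty sets $F_j$ of uniformly bounded diameter such that every ball of radius $r$ meets at most $N_0$ of them. Choose $z_j\in F_j$, and put
$$
\psi_j=(1-\beta(\cdot,F_j)/r)_+,\qquad\phi_j=\psi_j\Big(\sum_i\psi_i^2\Big)^{-1/2}.
$$
The sequence $(z_j)$ is uniformly locally finite, and $\phi=(\phi_j)$ is Lipschitz with constant at most $\sqrt{2N_0}/r$. Therefore
$$
\Big\|B-\sum_j\phi_jB\phi_j\Big\|\le\|VB-(B\otimes I)V\|\le C'_\rho\|B\|/r .
$$
Choose $\rho$ so that every $S\in\mathcal S$ is within $\eps/4$ of $\cB_\rho$, and then choose $r$ large. This proves (i).
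\end{proof}

Let $H$ be a closed subspace of $L^2(\mu)$ with projection $P$, and let $\cT_H$ be the $C^*$-algebra generated by the operators $T_f=PfP$. Let $\mathfrak A$ be the $C^*$-algebra of bounded sequences of operators on $H$, with the supremum norm, generated by the sequences $(T_{f_j})_j$ with $\sup_j\|f_j\|_\infty<\infty$. It contains all bounded scalar sequences.

\begin{proposition}\label{corner}
Assume that $P\in\cB$. Assume also that, for all $R,\eps>0$ and every sequence $(z_j)$, there are projections $E_j\le P$ such that
\begin{itemize}
\item[(a)] $\|\chi_{z_j,R}(P-E_j)\|\le\eps$ for all $j$;
\item[(b)] $(E_jSE_j)_j\in\mathfrak A$ for every bounded operator $S$ on $H$.
\end{itemize}
Then $\cT_H=P\cB P$.
\end{proposition}

\begin{proof}
Clearly $\cT_H\subset P\cB P$. Let $R$, $z_j$ and $\phi_j$ be as in Lemma \ref{local}. We claim that
\begin{equation}\label{patch}
P\Big(\sum_j\phi_jA_j\phi_j\Big)P\in\cT_H,\quad(A_j)\in\mathfrak A .
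\end{equation}
By \eqref{sum}, we may assume that $A_j=Pf_j^1P\cdots Pf_j^nP$ with $\|f_j^i\|_\infty\le1$. Let $0<\delta<1$, and choose $P'\in\cB_\rho$ with $\|P-P'\|\le\delta$. A prime on a product will mean that each $P$ is replaced by $P'$. This changes the product by at most $C_n\delta$ in norm.

Split the indices into finitely many classes $c$ in each of which the balls $D_j=D(z_j,R+(n+1)\rho+1)$ are disjoint. Put
$$
\phi_c=\sum_{j\in c}\phi_j,\qquad f_c^i=\sum_{j\in c}f_j^i\chi_{D_j},\qquad A_c=Pf_c^1P\cdots Pf_c^nP .
$$
For $j\in c$ we have $A_c'\phi_j=A_j'\phi_j$, and the range of this operator is supported in $D_j$. Hence $\sum_c\phi_cA_c'\phi_c=\sum_j\phi_jA_j'\phi_j$. Since $\sum_c\phi_c^2=1$, it follows that
$$
\Big\|\sum_j\phi_jA_j\phi_j-\sum_c\phi_cA_c\phi_c\Big\|\le2C_n\delta,
$$
regardless of the number of classes. Each $P\phi_cA_c\phi_cP$ is a product of Toeplitz operators, so \eqref{patch} follows.

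Now let $S\in P\cB P$ with $\|S\|\le1$. Apply Lemma \ref{local}(i) to $S$, and then choose the $E_j$. By (a) and \eqref{sum}, $S$ is within $3\eps$ of $P(\sum_j\phi_jE_jSE_j\phi_j)P$. This operator belongs to $\cT_H$ by (b) and \eqref{patch}.
\end{proof}

\subsection{Non-radial weights}

Fix $\omega=w\nu\in B_\infty(\cD)$. By \eqref{Bq} and H\"older's inequality, every Carleson square $S$ satisfies
\begin{equation}\label{holder}
\bigg(\frac1{\nu(S)}\int_S|g|\nu\,dA\bigg)^q\lesssim\frac1{\omega(S)}\int_S|g|^q\omega\,dA .
\end{equation}
We have $\nu(S(I))\asymp|I|\widehat\nu(1-|I|)$. Since $\nu\in\widehat\cD$, applying \eqref{holder} to $\chi_{S(J)}$ gives $b>0$ with
\begin{equation}\label{doub}
\omega(S(I))\lesssim(|I|/|J|)^b\,\omega(S(J)),\quad J\subset I .
\end{equation}
Let $\mathcal G_k(I)$ consist of the $2^k$ arcs obtained from $I$ by $k$ bisections. Since $\nu\in\widecheck\cD$, there is $k_0$ such that the squares over $\mathcal G_{k_0}(I)$ carry at most half of $\nu(S(I))$. By \eqref{holder}, their complement in $S(I)$ carries a fixed fraction of $\omega(S(I))$. Iteration gives $0<a\le1$ with
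\begin{equation}\label{rev}
\sum_{J\in\mathcal G_k(I)}\omega(S(J))\lesssim2^{-ak}\omega(S(I)).
\end{equation}

Let $S_k(z)$ be the square over the arc of length $\min\{1,2^k(1-|z|)\}$ centered at $z/|z|$. The index $k$ runs from $0$ until $S_k(z)=\D$. Outside $S_{k-1}(z)$ we have $|1-\bar z\zeta|\gtrsim2^k(1-|z|)$. Put
$$
m(z)=\omega(S_0(z)),\qquad d\lambda(z)=(1-|z|^2)^{-2}dA(z).
$$
Recall that $e^{2\beta(z,\zeta)}\asymp|1-\bar z\zeta|^2/((1-|z|)(1-|\zeta|))$. Thus \eqref{doub} gives $m(z)\gtrsim(1-|z|)^b$ and
\begin{equation}\label{m}
|\log m(z)-\log m(\zeta)|\lesssim1+\beta(z,\zeta),\qquad\omega(D(z,R))\le C_R\,m(z).
\end{equation}
Summing over the top halves of the dyadic subsquares and using \eqref{rev}, we also obtain
\begin{equation}\label{mS}
\int_{S(I)}(1-|z|)^{-s}m\,d\lambda\lesssim|I|^{-s}\omega(S(I)),\quad0\le s<a .
\end{equation}

The next lemma is proved by the maximal function method of Pel\'aez and R\"atty\"a \cite{PR2}; compare \cite[Section 3]{DHWW}.

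\begin{lemma}\label{equiv}
For analytic $f$ we have $\|f\|_{L^2_\omega}^2\asymp\int_\D|f|^2m\,d\lambda$. Moreover, $K_z^\omega(z)\asymp1/m(z)$, and $k_z^\omega\to0$ weakly as $|z|\to1^-$.
\end{lemma}

\begin{proof}
Subharmonicity and \eqref{m} give
\begin{equation}\label{point}
|f(z)|^2m(z)\lesssim\int_{D(z,1)}|f|^2m\,d\lambda .
\end{equation}
Integrating against $m^{-1}\omega\,dA$ proves one inequality.

For the other, fix a large $N$. The function $|f(\zeta)|^{1/q}|1-\bar z\zeta|^{-N}$ is subharmonic in $\zeta$. Its value at $z$ is therefore at most $4/(1-|z|)$ times its mean over any circle $|\zeta|=\rho$ with $\rho\ge(1+|z|)/2$. Averaging in $\rho$ with respect to $\nu$, we find that
$$
|f(z)|^{1/q}\lesssim\sum_k\frac{2^{-kN}}{\nu(S_0(z))}\int_{S_k(z)}|f|^{1/q}\nu\,dA
\lesssim\sup_k\frac1{\nu(S_k(z))}\int_{S_k(z)}|f|^{1/q}\nu\,dA .
$$
By \eqref{holder}, $|f(z)|\lesssim Mf(z):=\sup_{S\ni z}\omega(S)^{-1}\int_S|f|\omega\,dA$. The Vitali covering lemma, \eqref{doub} and \eqref{mS} show that $M$ maps $L^1_\omega$ into $L^{1,\infty}(m\,d\lambda)$. By interpolation, it maps $L^2_\omega$ into $L^2(m\,d\lambda)$. This proves the equivalence of norms.

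Now \eqref{point} gives $K_z^\omega(z)\lesssim1/m(z)$. The reverse estimate follows by testing on $(1-\bar z\zeta)^{-N}$, whose squared norm is $\lesssim(1-|z|)^{-2N}m(z)$ by \eqref{doub}. Finally, \eqref{point} shows that $\langle f,k_z^\omega\rangle\to0$ for $f\in A^2_\omega$.
\end{proof}

\begin{proposition}\label{homotopy}
There is a band-dominated operator $U:L^2(dA)\to L^2_\omega$ with $U^*U=P$ and $UU^*=P_\omega$. In particular, $P$ and $P_\omega$ belong to $\cB$.
\end{proposition}

\begin{proof}
For $0\le t\le1$, put $m_t(z)=m(z)^t(1-|z|^2)^{2(1-t)}$. Fix a large integer $N$, and let $Q_t$ be the operator on $L^2(\lambda)$ with kernel
$$
q_t(z,\zeta)=(N-1)\frac{m_t(z)^{1/2}}{m_t(\zeta)^{1/2}}\bigg(\frac{1-|\zeta|^2}{1-z\bar\zeta}\bigg)^N .
$$
Fix $0<\eps<a/3$. We claim that the kernels $|q_t|e^{2\eps\beta}$ define uniformly bounded operators on $L^2(\lambda)$.

We have $|q_t|\le|q_0|+|q_1|$, and $|q_0|$ is comparable to the kernel $|q_1|$ for the weight $1$. So it suffices to take $t=1$. With $u=1-|z|$ and $v=1-|\zeta|$, the kernel is comparable to
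$$
\kappa(z,\zeta)=\frac{m(z)^{1/2}}{m(\zeta)^{1/2}}\,\frac{u^{-\eps}v^{N-\eps}}{|1-z\bar\zeta|^{N-2\eps}} .
$$
Let $h(z)=m(z)^{1/2}u^{-2\eps}$. The Forelli--Rudin estimate gives
$$
\int_\D\kappa(z,\zeta)h(\zeta)\,d\lambda(\zeta)\lesssim m(z)^{1/2}u^{-\eps}\int_\D\frac{v^{N-3\eps-2}}{|1-z\bar\zeta|^{N-2\eps}}\,dA(\zeta)\lesssim h(z).
$$
By \eqref{mS} with $s=3\eps$, and by \eqref{doub},
$$
\int_\D\kappa(z,\zeta)h(z)\,d\lambda(z)\lesssim\frac{v^{N-\eps}}{m(\zeta)^{1/2}}\sum_k\frac{\omega(S_k(\zeta))}{(2^kv)^{N+\eps}}\lesssim h(\zeta).
$$
Schur's test proves the claim.

It follows that $\dist(Q_t,\cB_\rho)\lesssim e^{-2\eps\rho}$, so $Q_t\in\cB$. Since $|\partial_tq_t|\lesssim(1+\beta)|q_t|$ by \eqref{m}, the path $Q_t$ is norm continuous. For large $N$, the analytic functions in $L^2(m_t\,d\lambda)$ lie in the standard Bergman space with weight $(1-|z|^2)^{N-2}$. Hence $Q_t$ is an idempotent whose range $H_t$ consists of these functions multiplied by $m_t^{1/2}$.

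The orthogonal projection $\Pi_t$ onto $H_t$ satisfies $\Pi_t(I+Q_t-Q_t^*)=Q_t$, which is the Kerzman--Stein identity \cite{KS}. The second factor is invertible because $Q_t-Q_t^*$ is skew-adjoint. Thus $\Pi_t$ is a norm continuous path of projections in the unital $C^*$-algebra $\cB$. Consequently $W\Pi_0W^*=\Pi_1$ for some unitary $W\in\cB$. Note that multiplication by $m_0^{1/2}$ is a unitary from $L^2(dA)$ onto $L^2(\lambda)$ which carries $P$ to $\Pi_0$.

It remains to pass from $m\,d\lambda$ to $\omega\,dA$. Consider $J=m^{-1/2}Q_1:L^2(\lambda)\to L^2_\omega$. For $g\in L^2(\lambda)$, the function
$$
G(z)=\int_\D|q_1(z,\zeta)|e^{2\eps\beta(z,\zeta)}|g(\zeta)|\,d\lambda(\zeta)
$$
has comparable values on each ball $D(z,1)$. By \eqref{m} and the claim,
$$
\int_\D G^2m^{-1}\omega\,dA\lesssim\int_\D G^2\,d\lambda\lesssim\|g\|^2 .
$$
Hence $J\in\cB$, by truncation of the kernel as before. By Lemma \ref{equiv}, $J$ maps $H_1$ isomorphically onto $A^2_\omega$. Therefore
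$$
V=J\Pi_1(\Pi_1J^*J\Pi_1+I-\Pi_1)^{-1/2}
$$
belongs to $\cB$ and satisfies $V^*V=\Pi_1$ and $VV^*=P_\omega$. Take $U=VWm_0^{1/2}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1}.}
We first verify the hypotheses of Proposition \ref{corner} for $H=A^2_\omega$. Let $M_j$ be multiplication by $\varphi_{z_j}$ on $A^2_\omega$. Off $D(z_j,1)$ we have $|\varphi_{z_j}|\ge\tanh1$. On $D(z_j,1)$, the maximum principle and subharmonicity give $|f|^2\lesssim\int_{D(z_j,2)}|\varphi_{z_j}f|^2d\lambda$. By Lemma \ref{equiv}, $\|f\|_{L^2_\omega}\lesssim\|\varphi_{z_j}f\|_{L^2_\omega}$ for all analytic $f$, uniformly in $j$. So $M_j$ is uniformly bounded below, and the range of $M_j^n$ consists of the functions vanishing to order $n$ at $z_j$.

With $M=(M_j)$, the following sequences therefore belong to $\mathfrak A$:
$$
L=(M^*M)^{-1}M^*,\qquad\Pi=I-ML,\qquad E=I-M^n(M^{*n}M^n)^{-1}M^{*n}.
$$
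Here $\Pi_j$ has rank one, and $E_j$ is the projection onto the orthogonal complement of the range of $M_j^n$. For $f$ in that range, the Schwarz lemma on $D(z_j,R+1)$, \eqref{point} and \eqref{m} give
$$
\|\chi_{z_j,R}f\|\le C_R\bigg(\frac{\tanh R}{\tanh(R+1)}\bigg)^n\|f\|.
$$
Thus (a) holds when $n$ is large. Next, $I=\sum_{l<n}M^l\Pi L^l+M^nL^n$ and $EM^n=0$, so that
$$
ESE=\sum_{i,l<n}EM^i\,\Pi L^iSL^{*l}\Pi\,M^{*l}E .
$$
Each $\Pi L^iSL^{*l}\Pi$ is $\Pi$ times a bounded scalar sequence. This proves (b), and hence
\begin{equation}\label{Tcorner}
\cT_\omega=P_\omega\cB P_\omega .
\end{equation}

The same identity holds for the weight $1$. So the operator $U$ of Proposition \ref{homotopy} satisfies $U\cT U^*=\cT_\omega$. Since $\chi_{\{|z|\le r\}}P$ is compact, Lemma \ref{local}(ii) shows that $(gU-Ug)P$ is compact for $g\in C(\overline\D)$. Multiplying on the left by $P_\omega$ completes the proof of (i).

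The necessity in (ii) follows from Lemma \ref{equiv}. Conversely, suppose that $T\in\cT_\omega$ and $\widetilde T(z)\to0$. Let $R$, $z_j$ and $\phi_j$ be given by Lemma \ref{local}(i) for $T$ and some $\eps>0$. Then $|z_j|\to1$. The functions
$$
s_j(\zeta,\eta)=m(z_j)\big\langle TK^\omega_{\varphi_{z_j}(\eta)},K^\omega_{\varphi_{z_j}(\zeta)}\big\rangle
$$
are analytic in $\zeta$ and $\bar\eta$. By Lemma \ref{equiv} and \eqref{m}, they are locally uniformly bounded and tend to $0$ on the diagonal. A function of this kind which vanishes on the diagonal is identically zero. So $s_j\to0$ locally uniformly, by Montel's theorem.

The Hilbert--Schmidt norm of $\chi_{z_j,R}T\chi_{z_j,R}$ is at most $C_R\sup_{D(0,R)^2}|s_j|$, by \eqref{m}. Thus $\bigoplus_j\chi_{z_j,R}T\chi_{z_j,R}$ is compact, and so is $\sum_j\phi_jT\phi_j$. Since $\eps$ is arbitrary, $T$ is compact. \qed

\section{Isomorphisms and quasi-isometries}

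\subsection{Rigidity}

Let $X$ be a bounded symmetric domain in its circled realization. Let $dV$ be Lebesgue measure, $K$ the Bergman kernel, $k_z$ the normalized kernels and $P$ the Bergman projection. Each biholomorphic automorphism $g$ gives a unitary $U_g$ on $L^2(dV)$ which commutes with $P$ and satisfies $U_gT_fU_g^*=T_{f\circ g^{-1}}$.

The algebra $\cT(X)$ is irreducible and contains a nonzero compact operator, so it contains all compact operators. The same is true of $\cT_\omega$ for every radial weight. Every $*$-isomorphism between such algebras is therefore implemented by a unitary.

\begin{lemma}\label{sym}
We have $P\in\cB$ and $\cT(X)=P\cB P$.
\end{lemma}

\begin{proof}
On $L^2(K(z,z)\,dV)$, the kernel of $P$ has the invariant modulus $|\langle k_z,k_\zeta\rangle|$, and $|\langle k_z,k_0\rangle|=cK(z,z)^{-1/2}$. Small positive powers of $K(z,z)$ are integrable \cite{FK}. Hence $|\langle k_z,k_0\rangle|\in L^s(K(z,z)\,dV)$ for some $1<s<2$. By the Kunze--Stein theorem \cite{Co}, convolution with an $L^s$ function is bounded on $L^2$ of the automorphism group, with norm at most a constant times the $L^s$ norm. Applying this to the part of the kernel where $\beta>\rho$ shows that $P\in\cB$.

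Since $\chi_{0,R}P$ is compact, there is a finite rank projection $E\le P$ with $\|\chi_{0,R}(P-E)\|\le\eps$. Choose $g_j$ with $g_j(0)=z_j$, and put $E_j=U_{g_j}EU_{g_j}^*$. Then (a) of Proposition \ref{corner} holds. Moreover, $(U_{g_j}AU_{g_j}^*)_j\in\mathfrak A$ for all $A\in\cT(X)$, in particular for the matrix units on the range of $E$. This gives (b).
\end{proof}

Fix a separated set $\Lambda=\Lambda_X$ which is dense enough in $X$ for $\{k_x\}_{x\in\Lambda}$ to be a frame \cite{CR}. For $E\subset\Lambda$, put $S_E=\sum_{x\in E}k_x\otimes k_x$. Then $S_\Lambda$ is invertible on $A^2(X)$. Choose $\delta>0$ so that the balls $D(x,\delta)$, $x\in\Lambda$, are disjoint. By the mean value property and invariance,
$$
k_x=P\eta_x,\qquad\eta_x=\gamma^{-1}\chi_{x,\delta}k_x,\qquad\gamma=\|\chi_{0,\delta}k_0\|^2 .
$$
The vectors $\eta_x$ are orthogonal, with squared norm $1/\gamma$. Let $\sigma:\Lambda\to\Lambda$ satisfy $\beta(\sigma(x),x)\le r$ for all $x$, and let $|c_x|\le1$. Then
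\begin{equation}\label{transl}
\sum_xc_x\,k_{\sigma(x)}\otimes k_x=P\Big(\sum_xc_x\,\eta_{\sigma(x)}\otimes\eta_x\Big)P\in\cT(X),
\end{equation}
and the norm is bounded in terms of $r$.

The next lemma is a variant of the Baire category argument of Braga and Farah \cite{BF}.

\begin{lemma}\label{baire}
Let $\mathcal X_1,\mathcal X_2,\dots$ be norm compact sets of compact operators on $L^2(dV)$, each containing $0$. Suppose that $\sum_jA_j$ converges weakly to an element of $\cB$ for every choice of $A_j\in\mathcal X_j$, and that these sums are bounded. Then they form a uniformly band-dominated set.
\end{lemma}

\begin{proof}
For fixed $u,v$, the series $\sum_j\langle A_ju,v\rangle$ converges absolutely for every choice, since all its subseries converge. Choosing each $A_j$ to maximize $|\langle A_ju,v\rangle|$ shows that the convergence is uniform. So the sum is weakly continuous on the compact metric space $\prod_j\mathcal X_j$.

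Given $\eps>0$, this space is the union of the closed sets on which the sum is within $\eps$ of $\cB_\rho$, $\rho=1,2,\dots$. By Baire's theorem, one of them contains all sequences with certain prescribed first $n$ terms. Subtracting the sequence whose other terms vanish, we see that all tails $\sum_{j>n}A_j$ are within $2\eps$ of $\cB_\rho$. The sums $\sum_{j\le n}A_j$ form a norm compact subset of $\cB$, so they are within $\eps$ of a single $\cB_{\rho'}$.
\end{proof}

For a diffeomorphism $\Phi$ of $X$ which is bi-Lipschitz with respect to $\beta$, put
$$
C_\Phi f=(f\circ\Phi^{-1})|J_{\Phi^{-1}}|^{1/2},
$$
where $J$ is the real Jacobian. Then $C_\Phi$ is unitary on $L^2(dV)$, $C_\Phi gC_\Phi^*=g\circ\Phi^{-1}$ and $C_\Phi\cB C_\Phi^*=\cB$.

\begin{proposition}\label{rigid}
Let $U:A^2(X)\to A^2(Y)$ be a unitary with $U\cT(X)U^*=\cT(Y)$.
\begin{itemize}
\item[(i)] The spaces $X$ and $Y$ are quasi-isometric.
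\item[(ii)] Suppose that $X=Y$ and that every quasi-isometry of $X$ is at bounded distance from a bi-Lipschitz diffeomorphism. Then $U\in C_\Phi\cB$ for such a diffeomorphism $\Phi$, which is unique up to bounded distance.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $r\ge0$. By \eqref{transl}, Lemma \ref{baire} applies to the sets
$$
\mathcal X_x=\{c\,Uk_{x'}\otimes Uk_x:\ |c|\le1,\ x'\in\Lambda_X,\ \beta(x,x')\le r\},\quad x\in\Lambda_X .
$$
Thus the set $\mathcal S_r$ of all the corresponding sums is uniformly band-dominated.

Apply \eqref{norm} to the projections $Uk_x\otimes Uk_x\in\mathcal S_0$. For every $\eps>0$ we get $R$ such that each $x$ admits a point $z\in Y$ with $\|\chi_{z,R}Uk_x\|^2\ge1-\eps$. Since $\langle Uk_x,k_y\rangle=\langle Uk_x,\eta_y\rangle$, the points $y\in\Lambda_Y$ outside $D(z,R+\delta)$ contribute at most $\eps/\gamma$ to $\sum_y|\langle Uk_x,k_y\rangle|^2$. The whole sum is bounded below by the frame inequality, and the number of remaining points is bounded.

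Choosing $\eps$ small and arguing in the same way with $U^*$, we find $c>0$ such that the relation
$$
\Gamma=\{(x,y)\in\Lambda_X\times\Lambda_Y:\ |\langle Uk_x,k_y\rangle|\ge c\}
$$
projects onto both factors. If $(x,y),(x',y')\in\Gamma$ and $\beta(x,x')\le r$, then
$$
|\langle(Uk_{x'}\otimes Uk_x)\eta_y,\eta_{y'}\rangle|\ge c^2 .
$$
Since $\mathcal S_r$ is uniformly band-dominated, $\beta(y,y')$ is bounded in terms of $r$. The same holds with $X$ and $Y$ interchanged. Therefore any map $x\mapsto y(x)$ with $(x,y(x))\in\Gamma$ is a coarse equivalence. As $X$ and $Y$ are geodesic spaces, it is a quasi-isometry. This proves (i).

In case (ii), choose $\Phi$ at bounded distance from this map, and put $c_x=\langle k_{y(x)},Uk_x\rangle$. For signs $s=(s_x)$, let
$$
A_s=\sum_xs_x\,Uk_x\otimes Uk_x\in\mathcal S_0,\qquad W_s=\sum_xs_xc_x^{-1}\,\eta_{y(x)}\otimes\eta_x .
$$
The operators $C_\Phi^*W_s$ are uniformly bounded and lie in a single $\cB_\rho$. Hence the operators
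$$
C_\Phi^*A_sW_sP=(C_\Phi^*A_sC_\Phi)(C_\Phi^*W_s)P
$$
are uniformly band-dominated, and their weak mean over independent random signs belongs to $\cB$. Now
$$
\langle A_sW_sPf,g\rangle=\sum_{x,x'}s_xs_{x'}c_{x'}^{-1}\langle f,k_{x'}\rangle\langle k_{y(x')},Uk_x\rangle\langle Uk_x,g\rangle .
$$
The square partial sums converge uniformly in $s$, since the matrix $(\langle k_{y(x')},Uk_x\rangle)$ is bounded on $\ell^2$. The mean is thus $\langle US_\Lambda f,g\rangle$. So $C_\Phi^*US_\Lambda\in\cB$. Since $S_\Lambda$ is invertible in $\cT(X)$, we obtain $U\in C_\Phi\cB$.

Finally, if $U\in C_\Phi\cB$, then there is $R$ such that $Uk_x=U\eta_x$ satisfies $\|\chi_{\Phi(x),R}Uk_x\|^2\ge3/4$ for all $x\in\Lambda$. This determines $\Phi$ up to bounded distance.
\end{proof}

Let $QI(X)$ be the group of quasi-isometries modulo bounded distance. Under the hypothesis of (ii), the assignment $U\mapsto\Phi$ is multiplicative. Moreover, $\Phi$ is trivial in $QI(X)$ exactly when $U\in P\cB P=\cT(X)$. We have thus obtained an injective homomorphism
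\begin{equation}\label{inj}
\Out(\cT(X))\longrightarrow QI(X).
\end{equation}

\subsection{Quasisymmetric maps and symmetric domains}

We recall two classical facts. First, passing to boundary values identifies $QI(\D)$ with the group of quasisymmetric homeomorphisms of $\T$, of either orientation \cite{BS}. Second, each such homeomorphism extends to a homeomorphism of $\overline\D$ which is a bi-Lipschitz diffeomorphism of $(\D,\beta)$; see \cite{DE}. In particular, the hypothesis of Proposition \ref{rigid}(ii) holds for $\D$.

\medskip
\noindent\textbf{Proof of Theorem \ref{main3}.}
By Theorem \ref{main1}(i), we may assume that $\omega=1$. Let $\Theta$ be implemented by $U$, and write $U=C_\Phi B$ with $B\in\cB$ and $\Phi$ as above. For $g\in C(\overline\D)$, the operator $(gB-Bg)P$ is compact by Lemma \ref{local}(ii). Hence $UT_gU^*-T_{g\circ\Phi^{-1}}$ is compact, and $h=\Phi|_\T$ has the stated property. It is unique because $T_g$ is compact only when $g|_\T=0$. Taking $g(z)=z$ and comparing Fredholm indices shows that $h$ preserves orientation. By \eqref{inj}, $\Out(\cT)$ embeds into $QS_+(\T)$.

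Conversely, let $h\in QS_+(\T)$, let $\Phi$ be its extension, and put $\Psi=\Phi^{-1}$. Following \cite{NS}, define
$$
Af=P\big((f\circ\Psi)\,\partial\Psi\big),\quad f\in A^2 .
$$
Since $\Psi$ is quasiconformal, $\partial\Psi/J_\Psi^{1/2}$ is bounded. Thus $A\in C_\Phi\cB$.

Put $\alpha_1=(f\circ\Psi)\partial\Psi$ and $\alpha_2=(f\circ\Psi)\bar\partial\Psi$. Then $\bar\partial\alpha_1=\partial\alpha_2$, and a change of variables gives $\|\alpha_1\|^2-\|\alpha_2\|^2=\|f\|^2$. The orthogonal complement of $A^2$ is $\partial W_0^{1,2}(\D)$, so $\alpha_1=Af+\partial u$ with $u\in W_0^{1,2}(\D)$. It follows that $\alpha_2-\bar\partial u$ is antianalytic, and hence orthogonal to $\bar\partial u$. Since $\|\partial u\|=\|\bar\partial u\|$, we obtain
$$
\|f\|^2=\|Af\|^2-\|\alpha_2-\bar\partial u\|^2\le\|Af\|^2 .
$$

The identity $(\partial\Psi)\circ\Phi=\overline{\partial\Phi}/J_\Phi$ shows that $A^*f=P((f\circ\Phi)\partial\Phi)$. So $A^*$ is also bounded below, and $A$ is invertible on $A^2$. As $A^*A\in P\cB P$, the unitary $U=A(A^*A)^{-1/2}$ belongs to $C_\Phi\cB$. It therefore normalizes $\cT=P\cB P$, and the resulting automorphism corresponds to $h$. \qed

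\medskip
\noindent\textbf{Proof of Theorem \ref{main4}.}
A biholomorphism induces a unitary equivalence of the Toeplitz algebras. Conversely, if the algebras are isomorphic, then $X$ and $Y$ are quasi-isometric by Proposition \ref{rigid}. By \cite{KL}, quasi-isometric symmetric spaces of noncompact type become isometric after their irreducible factors are rescaled. An isometry between irreducible bounded symmetric domains is holomorphic or antiholomorphic, and each such domain is biholomorphic to its complex conjugate. Hence $X$ and $Y$ are biholomorphic.

If $X$ is irreducible of rank at least two, then every quasi-isometry is at bounded distance from a unique isometry \cite{KL}. So \eqref{inj} embeds $\Out(\cT(X))$ into the isometry group. The image contains each biholomorphic automorphism $g$, because $U_g\in C_g\cB$. These automorphisms form a subgroup of index two in the isometry group. \qed

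\section{Radial weights and two-sided doubling}

Let $\omega$ be an arbitrary radial weight, and put
$$
\omega_x=\int_0^1r^x\omega(r)\,dr,\qquad d\mu_x(r)=\frac{r^x\omega(r)\,dr}{\omega_x}.
$$
The functions $e_n=z^n/\sqrt{2\omega_{2n+1}}$ form an orthonormal basis of $A^2_\omega$. Let $E_N$ be the projection onto the span of $e_0,\dots,e_{N-1}$. The function $\log\omega_x$ is convex, and $\mu_x([0,r))$ is nonincreasing in $x$.

We use the following results of Pel\'aez and R\"atty\"a; see \cite{PR1}. A weight belongs to $\widehat\cD$ if and only if $\omega_x\lesssim\omega_{2x}$ for $x\ge1$. Moreover, $\cD=\widehat\cD\cap\mathcal M$, where $\omega\in\mathcal M$ means that $\omega_x\ge C\omega_{Kx}$ for some $C,K>1$ and all $x\ge1$.

The first obstruction comes from the non-amenability of the hyperbolic plane.

\begin{lemma}\label{notrace}
The algebra $\cT$ has no tracial state.
\end{lemma}

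\begin{proof}
For a large integer $L$, we may take as $\Lambda$ the set of points
$$
z_{n,l}=(1-2^{-n/L})\exp\Big(\frac{2\pi il}{L2^{\lfloor n/L\rfloor}}\Big),\quad n\ge1,\quad0\le l<L2^{\lfloor n/L\rfloor}.
$$
The maps $\sigma_j(z_{n,l})=z_{n+L,2l+j}$, $j=0,1$, are injective, have disjoint ranges and move points a bounded distance.

We have $\langle k_x,k_y\rangle=\langle P\eta_x,\eta_y\rangle$ and $P\in\cB$. So the Gram matrix of the kernels over any sufficiently separated subset of $\Lambda$ is within $1/4$ of the identity. Partition $\Lambda$ into finitely many sets $E$ such that $E$, $\sigma_0(E)$ and $\sigma_1(E)$ have this property. The operator $W=\sum_{x\in E}k_{\sigma_j(x)}\otimes k_x$ belongs to $\cT$ by \eqref{transl}, and
$$
W^*W\ge\tfrac34S_E,\qquad WW^*\le\tfrac54S_{\sigma_j(E)} .
$$
Apply a tracial state $\tau$, and sum over $E$ and $j$. This gives $\frac32\tau(S_\Lambda)\le\frac54\tau(S_\Lambda)$, which is impossible because $S_\Lambda$ is positive and invertible.
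\end{proof}

\begin{proposition}\label{trace}
If $\omega\notin\widehat\cD$, then $\cT_\omega$ has a tracial state.
\end{proposition}

\begin{proof}
Fix $0<\delta<1/2$. For $y=2N+1$ and $x=(1-\delta)y$, put
$$
h_N=\frac{\omega_{(x+y)/2}}{\sqrt{\omega_x\omega_y}} .
$$
We claim that $\liminf_Nh_N=0$. Let $F(t)=\log\omega_t$. Then
$$
-2\log h_N=\int_x^yF''(t)\min\{t-x,y-t\}\,dt .
$$
If the claim fails, the integral of $F''$ over $[(1-\frac{3\delta}4)y,(1-\frac\delta4)y]$ is $O(1/y)$ for all large odd integers $y$. A half-line $[t,\infty)$ can be covered by such intervals with $y$ growing geometrically. Since $F'(\infty)=0$, this gives $|F'(t)|\lesssim1/t$ for large $t$. Then $\omega_t\lesssim\omega_{2t}$, a contradiction.

Choose a large $N$ with $h_N\le\delta$, and define $r_0$ by $r_0^{y-x}=\omega_y/\omega_x$. On $[r_0,1)$ the density of $\mu_x$ is at most that of $\mu_y$, and on $[0,r_0)$ the opposite holds. Bounding the smaller density by the geometric mean, we get
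$$
\mu_x([r_0,1))\le\delta,\qquad\mu_y([0,r_0))\le\delta .
$$
By monotonicity and the orthogonality of the monomials on circles,
$$
\|\chi_{\{|z|<r_0\}}(P_\omega-E_N)\|^2\le\delta,\qquad\|\chi_{\{|z|\ge r_0\}}e_n\|^2\le\delta\quad\text{if }2n+1\le x .
$$
For such $n$ and $\|f\|_\infty\le1$, splitting $fe_n$ along $|z|=r_0$ gives $\|(I-E_N)T^\omega_fe_n\|^2\le4\delta$. There are at most $\delta N+1$ other indices $n<N$. Applying this to $f$ and $\bar f$, we obtain the Hilbert--Schmidt estimate
$$
\|E_NT_f^\omega-T_f^\omega E_N\|_{HS}^2\le10\delta N+2 .
$$

Let $\delta\to0$. Along a suitable sequence $N\to\infty$, we have $\|E_NS-SE_N\|_{HS}=o(\sqrt N)$ for every Toeplitz operator $S$, and hence for every $S\in\cT_\omega$. Any weak$^*$ limit point of the states $S\mapsto N^{-1}\operatorname{Tr}(E_NSE_N)$ along this sequence is tracial.
\end{proof}

The second obstruction is a count of dimensions.

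\begin{proposition}\label{flat}
If $\cT_\omega$ is isomorphic to $\cT$, then $\omega\in\mathcal M$.
\end{proposition}

\begin{proof}
Let $U:A^2_\omega\to A^2$ be a unitary with $U\cT_\omega U^*=\cT$. Partition $\D$ into relatively compact annuli $R_j$. The sets $\{UT_f^\omega U^*:|f|\le\chi_{R_j}\}$ are norm compact, because $\chi_{R_j}P_\omega$ is compact. By Lemma \ref{baire}, the operators $UT^\omega_fU^*$ with $\|f\|_\infty\le1$ are uniformly band-dominated. Hence so is
$$
\mathcal S=\{UT_f^\omega T_g^\omega U^*:\ \|f\|_\infty\le1,\ \|g\|_\infty\le1\}.
$$

Suppose that $\omega\notin\mathcal M$. For every integer $K\ge5$ there is $x\ge1$ with
\begin{equation}\label{flatx}
\omega_x\le(1+1/K)\,\omega_{K^2x}.
\end{equation}
Necessarily $x\to\infty$ as $K\to\infty$. Put $N=\lceil x\rceil$ and $r_0=e^{-1/(Kx)}$, and let
$$
S_j=T^\omega_{e^{ijN\theta}}\,T^\omega_{\chi_{\{|z|<r_0\}}},\quad1\le j\le K .
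$$
Then $S_je_n=h_{n,j}c_ne_{n+jN}$, where
$$
c_n=\mu_{2n+1}([0,r_0)),\qquad h_{n,j}=\frac{\omega_{2n+jN+1}}{\sqrt{\omega_{2n+1}\,\omega_{2n+2jN+1}}} .
$$
We record three properties of these numbers.

First, $r^x\le2(r^x-r^{K^2x})$ for $r<r_0$. So \eqref{flatx} gives $\mu_x([0,r_0))\le2/K$, and $c_n\le2/K$ for $n\ge N$.

Second, for $n<N$ the indices $2n+jN+1$ and $2n+2jN+1$ lie in $[x,K^2x]$. Therefore
$$
h_{n,j}\ge\tfrac12h_{n,1},\qquad h_{n,1}\ge\tfrac12\sqrt{\omega_x/\omega_{2n+1}} .
$$

Third, for large $K$ let $n_*<N$ be the largest $n$ with $\omega_{2n+1}\ge2\omega_x$. By logarithmic convexity, $\omega_{2n_*+1}\le2(\omega_1/\omega_3)\omega_x$. Since $\widehat\omega(r_0)\le r_0^{-x}\omega_x\le\frac32\omega_x$, we also have $c_{n_*}\ge1/4$. Hence
$$
\|S_1\|\ge c:=\tfrac18\sqrt{\omega_3/(2\omega_1)},
$$
and $c$ does not depend on $K$.

By \eqref{norm}, there is $R$, independent of $K$, and a unit vector $v$ supported in some ball $D(z,R)$ such that $\|US_1U^*Pv\|\ge c/2$. Put $u=U^*Pv$ and $u_j=S_jE_Nu$. The vectors $u_1,\dots,u_K$ are orthogonal. By the first two properties, for large $K$,
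$$
\|S_ju-u_j\|\le2/K,\qquad\|u_j\|\ge\tfrac12\|u_1\|\ge c/8 .
$$

On the other hand, let $\eps=c/64$. Since $\mathcal S$ is uniformly band-dominated, there is $R'$, independent of $K$, such that each $g_j=US_ju$ satisfies $\|g_j-\chi_{z,R'}g_j\|\le\eps$. As in the proof of Lemma \ref{sym}, there is a projection $E\le P$ with $\|\chi_{z,R'}(P-E)\|\le\eps$, whose rank $n_0$ depends only on $R'$ and $\eps$. Thus each $g_j$ is within $2\eps$ of the range $Z$ of $\chi_{z,R'}E$.

For large $K$, the orthonormal vectors $Uu_j/\|u_j\|$ are then within $1/2$ of $Z$. Summing the squared norms of their projections onto $Z$ gives $\frac34K\le\dim Z\le n_0$. This is a contradiction when $K$ is large.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main2}.}
Since $\cD\subset B_\infty(\cD)$, Theorem \ref{main1} shows that (iii) implies (ii), and (ii) clearly implies (i). Assume (i). Lemma \ref{notrace} and Proposition \ref{trace} give $\omega\in\widehat\cD$, and Proposition \ref{flat} gives $\omega\in\mathcal M$. Hence $\omega\in\cD$. \qed

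\end{document}
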